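\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ds}{_{\downarrow}}
\newcommand{\us}{_{\uparrow}}

\begin{document}
\title{Atom-dimer scattering length for fermions with different masses: analytical solution for arbitrary mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering length $a_3$ between a fermion of mass $m\us$ and a dimer made of an identical fermion and a particle of mass $m\ds$, for zero-range interactions with two-body scattering length $a$. The corresponding Skorniakov--Ter-Martirosian equation has so far been solved analytically only for very large or very small $m\ds$. We solve it for every mass ratio by a convergent series in $z=[m\us/(m\us+m\ds)]^2$. Each term of the solution is an elementary function, given by a finite algebraic recursion, and each coefficient of $a_3/a$ is a polynomial in $1/\pi$ with rational coefficients. Convergence follows from a spectral representation, which gives $a_3/a=\int_0^1 d\nu(t)/(1-zt)$ with a probability measure $\nu$ independent of the masses. This also yields upper and lower bounds which converge geometrically. We calculate the first three coefficients, and they suffice to prove $1.17904<a_3/a<1.17911$ for equal masses.
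\end{abstract}
\maketitle

\section{INTRODUCTION}

Mixtures of ultracold fermionic atoms realize strongly interacting systems with very few parameters \cite{gps}. Close to a broad Feshbach resonance, two atoms of different species, labeled $\uparrow$ and $\downarrow$, interact only through their scattering length $a$, and identical atoms do not interact. When the two species are different elements, the mass ratio $\rho=m\us/m\ds$ provides a second parameter. It has a strong effect on few-body physics. For instance, trimers with unit angular momentum appear at $\rho\simeq 8.17$ and the Efimov effect sets in at $\rho\simeq 13.6$ \cite{karma}.

For $a>0$ unlike atoms bind into dimers, and the low-energy interaction of these dimers with the remaining $\uparrow$ atoms is fixed by the atom-dimer scattering length $a_3$. The ratio $\bar a_3=a_3/a$ is a universal function of $\rho$, which is the subject of this paper.

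Its value for equal masses, $\bar a_3\simeq1.18$, goes back to the integral equation of Skorniakov and Ter-Martirosian (STM) \cite{stm}. Its dependence on $\rho$ has been obtained numerically by Petrov \cite{petr}, by Iskin and S\'a de Melo \cite{ism} and by Iskin \cite{isk}. The work closest to ours is that of Alzetto, Combescot and Leyronas \cite{acl}, who treated the two extreme cases analytically. For $\rho=0$ they solved the STM equation exactly, with $\bar a_3=1$. For $\rho\to\infty$ they refined the Born--Oppenheimer estimate of Ref.~\cite{petr} into
\begin{equation}\label{asym}
\bar a_3\simeq\ln\rho-\ln\ln\rho+2C ,
\end{equation}
where $C$ is the Euler constant, and they later extended this result to nonzero energy \cite{acl2}. They considered the general case to be apparently out of analytical reach. Away from the two limits there are approximations without error control, such as the expansion around four dimensions for equal masses \cite{rupak}, or the composite boson equation truncated to the dimer ground state, which is then solved numerically \cite{shiau}. Exact solutions are known for three bosons at zero total energy \cite{macek} or infinite $a$ \cite{gme}. In those cases one of the two scales of the problem is absent, whereas both are present at the atom-dimer threshold.

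Here we solve the equation for all $\rho$ by a convergent series in
\begin{equation}
z=\left(\frac{m\us}{m\us+m\ds}\right)^2 ,\qquad 0\le z<1 .
\end{equation}
Two facts make this possible. First, the terms describing the recoil of the $\downarrow$ atom combine into a perfect square. This leads to a spectral representation in $z$, of the kind introduced by Bergman and others for the conductivity of composite materials \cite{berg}. Second, the STM operator at $z=0$ has an elementary inverse, so that all orders can be calculated in closed form.

Section \ref{base} sets up the equation. In section \ref{arb} we derive the spectral representation and prove convergence. The terms of the series are obtained in section \ref{expl}, with some integrals left to the Appendix. Section \ref{bounds} deals with bounds on $\bar a_3$ and with the two limits of Ref.~\cite{acl}.

\section{Basic equations}\label{base}

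With momenta in units of $1/a$, one has $\bar a_3=f(0)$, where $f$ satisfies
\begin{equation}\label{stm}
\frac{(1-z)f(x)}{1+\sqrt{1+(1-z)x^2}}=\frac1{1+x^2}-\frac{1}{2\pi\sqrt z}\int_0^\infty dy\,\frac{f(y)}{xy}\,
\ln\frac{1+x^2+y^2+2\sqrt z\,xy}{1+x^2+y^2-2\sqrt z\,xy}.
\end{equation}
This is Eq.~(3) of Ref.~\cite{acl}, whose parameters are $R=1-z$ and $R'=2\sqrt z$. We use throughout the notations
\begin{equation}
\kappa=\frac2\pi,\qquad x=\sinh\theta,\qquad \omega=\cosh\theta=\sqrt{1+x^2},\qquad \vartheta=\kappa\theta,\qquad S=1+x^2+y^2 .
\end{equation}
The quantities $\theta'$, $\omega'$, $\vartheta'$ are related to $y$ in the same way. Eq.~(\ref{stm}) then reads
\begin{equation}\label{T}
T_zf\equiv d_zf+K_zf=b,\qquad b(x)=\frac1{\omega^2},\qquad d_z(x)=\frac{\sqrt{\omega^2-zx^2}-1}{x^2}.
\end{equation}
Kernels act with the measure $\kappa\,dy$ on $(0,\infty)$, and the exchange kernel is
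\begin{equation}\label{K}
K_z(x,y)=\frac12\int_{-1}^1\frac{du}{S+2\sqrt z\,xyu}=\sum_{n\ge0}\frac{(4z)^n}{2n+1}\,\frac{(xy)^{2n}}{S^{2n+1}} .
\end{equation}

We first specify the space in which the equation is solved. We set $\langle\varphi,\chi\rangle=\kappa\int_0^\infty\varphi\chi\,dx$, and we call ${\cal H}_\pm$ the Hilbert spaces with norms $\|\varphi\|_\pm^2=\kappa\int_0^\infty\omega^{\pm1}|\varphi|^2dx$. They are dual to each other. The space ${\cal H}_-$ is $L^2(d\theta)$. It contains every bounded function decreasing like a power of $x$, and hence the physical solution.

Since $S=\cosh(\theta+\theta')\cosh(\theta-\theta')$, we have
\begin{equation}\label{sech}
\frac{\omega\omega'}{S}=\frac{1}{2\cosh(\theta-\theta')}+\frac1{2\cosh(\theta+\theta')} ,
\end{equation}
which is the kernel of a bounded operator on $L^2(d\theta)$. Together with $0<K_z(x,y)\le1/[(1-z)S]$ and $(1-z)/(2\omega)\le d_z\le1/\omega$, this shows that $T_z$ is bounded from ${\cal H}_-$ to ${\cal H}_+$.

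The s-wave exchange term is known to be positive \cite{cdfmt}. To see this here, we insert $S=\omega^2\omega'^2-x^2y^2$ in Eq.~(\ref{K}) and expand in powers of $xy/\omega\omega'$. The kernel becomes a sum of products $\chi_j(x)\chi_j(y)$ with $\chi_j\ge0$, the first of which is $b(x)b(y)$. Hence, for real $\varphi$,
\begin{equation}\label{coer}
\langle\varphi,T_z\varphi\rangle\ge\frac{1-z}{2}\,\|\varphi\|_-^2+\langle b,\varphi\rangle^2 .
\end{equation}
Therefore $T_z$ is invertible, and Eq.~(\ref{T}) has exactly one solution in ${\cal H}_-$. The Cauchy--Schwarz inequality and $\int_0^\infty S^{-3/2}dy=\omega^{-2}$ give
\begin{equation}\label{point}
|K_z\varphi(x)|\le\frac{\sqrt\kappa\,\|\varphi\|_-}{(1-|z|)\,\omega},
\end{equation}
so that $f=(b-K_zf)/d_z$ is bounded and continuous. Setting $x=0$, and completing the square, we get
\begin{equation}\label{var}
(1-z)\,\bar a_3=2-2\langle b,f\rangle=2\min_{\varphi\in{\cal H}_-}\big[1-2\langle b,\varphi\rangle+\langle\varphi,T_z\varphi\rangle\big].
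\end{equation}

For $z=0$ one has $d_0=1/(1+\omega)$ and $K_0b=1/[\omega(1+\omega)]$. The solution is thus $f_0=b$, as found in Ref.~\cite{acl}, and $\langle b,f_0\rangle=1/2$.

\section{Arbitrary mass ratio}\label{arb}

\subsection{The recoil terms}

We write $T_z=T_0-\sum_{n\ge1}z^nM_n$. With $\sqrt{1-z}=1-\sum_{n\ge1}\mu_nz^n$, that is $\mu_n=\Gamma(n-\frac12)/(2\sqrt\pi\,n!)$, we have
\begin{equation}\label{Mn}
M_n\varphi(x)=\mu_n\frac{x^{2n-2}}{\omega^{2n-1}}\,\varphi(x)-\frac{4^n\kappa}{2n+1}\int_0^\infty dy\,\frac{(xy)^{2n}}{S^{2n+1}}\,\varphi(y).
\end{equation}
The first term comes from the dimer propagator and the second from the exchange. They have opposite signs, but they are related by the beta integral
\begin{equation}
\frac{4^n\kappa}{2n+1}\int_0^\infty dy\,\frac{y^{2n+2}}{S^{2n+1}}
=\frac{4^n\,\Gamma(n+\frac32)\Gamma(n-\frac12)}{\pi\,(2n+1)!\;\omega^{2n-1}}=\frac{\mu_n}{\omega^{2n-1}} .
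\end{equation}
Using it in the first term and symmetrizing in $x$ and $y$, we find
\begin{equation}\label{square}
\langle\varphi,M_n\varphi\rangle=\frac{4^n\kappa^2}{2(2n+1)}\int_0^\infty\!\!\int_0^\infty dx\,dy\,\frac{(xy)^{2n-2}}{S^{2n+1}}\,\big[y^2\varphi(x)-x^2\varphi(y)\big]^2 .
\end{equation}

The same square appears at all orders. To make use of this, we introduce the Hilbert space ${\cal K}$ of functions of $x>0$, $y>0$ and $0<u<1$, with measure $\kappa^2dx\,dy\,du$ and scalar product $(\cdot\,,\cdot)$. We define
\begin{equation}
V\varphi=\frac{\sqrt2\,u}{S^{3/2}}\big[y^2\varphi(x)-x^2\varphi(y)\big],\qquad \tau=\left(\frac{2xyu}{S}\right)^2\in[0,1).
\end{equation}
Eq.~(\ref{square}) for $n=1$ shows that $V$ is bounded from ${\cal H}_-$ to ${\cal K}$, because $M_1$ is bounded by Eq.~(\ref{sech}). For general $n$ it states that $M_n=V^*\tau^{n-1}V$, where $V^*$ maps ${\cal K}$ to ${\cal H}_+$. Summing over $n$ gives
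\begin{equation}\label{TV}
T_z=T_0-z\,V^*(1-z\tau)^{-1}V .
\end{equation}

\subsection{Solution of the integral equation}

Consider on ${\cal K}$ the self-adjoint operator
\begin{equation}
A=\tau+VT_0^{-1}V^* ,
\end{equation}
which does not depend on the masses. It is clearly nonnegative. To bound it from above, we take $0<z<1$ and set $W=\sqrt z\,(1-z\tau)^{-1/2}V$. Since $T_z\ge0$, Eq.~(\ref{TV}) shows that $W$ is a contraction when ${\cal H}_-$ is given the scalar product $\langle\cdot\,,T_0\,\cdot\rangle$. Its adjoint for this scalar product is $T_0^{-1}W^*$. Hence $WT_0^{-1}W^*\le1$, which means $zVT_0^{-1}V^*\le1-z\tau$, or $zA\le1$. Letting $z\to1$ we obtain
\begin{equation}\label{A01}
0\le A\le1 .
\end{equation}

We may therefore define $\Psi_0=Vf_0$ and $\Psi=(1-zA)^{-1}\Psi_0$. The solution of the STM equation is
\begin{equation}\label{sol}
f=f_0+z\,T_0^{-1}V^*\Psi .
\end{equation}
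Indeed this function satisfies $Vf=\Psi_0+z(A-\tau)\Psi=(1-z\tau)\Psi$, so that Eq.~(\ref{TV}) gives $T_zf=b+zV^*\Psi-zV^*\Psi=b$. By Eq.~(\ref{A01}) the expansion
\begin{equation}\label{fser}
f(x)=\sum_{n\ge0}f_n(x)\,z^n,\qquad f_n=T_0^{-1}V^*A^{n-1}\Psi_0\quad(n\ge1),
\end{equation}
converges in ${\cal H}_-$ for $|z|<1$, and thus for every mass ratio.

The convergence is also uniform in $x$. For complex $z$ in the unit disc one has $|1/d_z|\le3\omega/(1-|z|)$, and Eq.~(\ref{point}) remains valid. Hence $(b-K_zf)/d_z$ is analytic in $z$ for each $x$, and it is bounded uniformly in $x$ on any smaller disc. Cauchy's inequalities then give the result. They also show that each $f_n$ is bounded.

\subsection{Spectral representation of the scattering length}

We insert Eq.~(\ref{sol}) in Eq.~(\ref{var}) and use $T_0^{-1}b=f_0$. This gives
\begin{equation}\label{sig}
(1-z)\,\bar a_3=1-2z\,(\Psi_0,\Psi)=1-\int_0^1\frac{z\,d\sigma(t)}{1-zt},
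\end{equation}
where $\sigma$ is the spectral measure of $A$ for the vector $\sqrt2\,\Psi_0$.

The left-hand side vanishes as $z\to1$. It is nonnegative by Eqs.~(\ref{coer}) and (\ref{var}). For an upper bound we take in Eq.~(\ref{var}) the function equal to $1/(\kappa\delta)$ for $x<\delta$ and to zero otherwise. Since $b\ge1-\delta^2$ on this interval, $K_z(x,y)\le1$ and $d_z\le(1-z)/2$, we find
\begin{equation}
(1-z)\,\bar a_3\le4\delta^2+\frac{1-z}{\kappa\delta},
\end{equation}
which goes to zero for $\delta=(1-z)^{1/3}$.

By monotone convergence in Eq.~(\ref{sig}), $\sigma$ has no weight at $t=1$ and $d\nu(t)=d\sigma(t)/(1-t)$ has total weight one. The right-hand side of Eq.~(\ref{sig}) is then the integral with respect to $\nu$ of $1-z(1-t)/(1-zt)=(1-z)/(1-zt)$. We arrive at the exact representation
\begin{equation}\label{stj}
\bar a_3=\int_0^1\frac{d\nu(t)}{1-zt}=1+\sum_{n\ge1}c_nz^n,\qquad c_n=f_n(0)=\int_0^1t^n\,d\nu(t).
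\end{equation}
The scattering length thus extends analytically to the whole $z$ plane cut along $[1,\infty)$. Its coefficients are nonnegative and decrease to zero, so that for every mass ratio
\begin{equation}\label{rem}
0\le\bar a_3-1-\sum_{n=1}^Nc_nz^n\le\frac{c_N\,z^{N+1}}{1-z}.
\end{equation}

\section{Explicit form of the solution}\label{expl}

Order by order, Eq.~(\ref{T}) reads
\begin{equation}\label{rec}
T_0f_n=w_n,\qquad w_0=b,\qquad w_n=\sum_{j=1}^nM_jf_{n-j}\in{\cal H}_+ .
\end{equation}
We therefore need to solve the $z=0$ equation for an arbitrary source.

\subsection{Inverse of the operator $T_0$}

The kernel $1/S$ can be written $(x^2-y^2)/(x^2\omega^2-y^2\omega'^2)$. It belongs to the class of integrable kernels, whose resolvents keep the same structure \cite{iiks}. In the present case the inverse is elementary:
\begin{equation}\label{inv}
T_0^{-1}w=(1+\omega)\,w-Gw,\qquad G(x,y)=\frac{x^2q(y)-y^2q(x)}{(x^2-y^2)\,S},
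\end{equation}
with
\begin{equation}
q(x)=1+(1+2x^2)\,h(x),\qquad h(x)=\frac{1-x\vartheta}{\omega}.
\end{equation}

To prove Eq.~(\ref{inv}) we first bound $G$. We write $q=2+x^2p$, where $p$ is a smooth function of $\theta$ with bounded derivative. Then
\[
S\,G=2-x^2y^2\,\frac{p(x)-p(y)}{\sinh(\theta+\theta')\sinh(\theta-\theta')} .
\]
Since $\sinh(\theta+\theta')\ge2xy$, this gives $|G|\le{\rm const}\times\omega\omega'/S$. By Eq.~(\ref{sech}), $G$ is bounded from ${\cal H}_+$ to ${\cal H}_-$, and the integrations may be exchanged when $T_0$ is applied to $Gw$. It is thus enough to show that
\begin{equation}\label{goal}
\frac{G(x,y)}{1+\omega}+I=\frac{1+\omega'}{S},\qquad I=\kappa\int_0^\infty dt\,\frac{G(t,y)}{t^2+\omega^2}.
\end{equation}

We introduce the functions
\begin{equation}\label{eta}
\eta(t)=\kappa\int_0^\infty\frac{ds}{\cosh s-it},\qquad Q(t)=1+(1+2t^2)(1+it)\,\eta(t).
\end{equation}
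They are analytic for ${\rm Im}\,t>-1$, and $\eta=O(\ln|t|/|t|)$ at infinity in the upper half-plane. For real $x$ one has $\eta(x)=(1+i\vartheta)/\omega$ and $\eta(i\omega)=\vartheta/x$. Substitution gives
\begin{equation}\label{ids}
{\rm Re}\,Q(x)=q(x),\qquad x\,{\rm Im}\,Q(x)=(1+2x^2)\,[\omega-h(x)],\qquad \frac{q(x)}{1+\omega}+\frac{Q(i\omega)}{\omega}=2 .
\end{equation}
The last relation implies $\omega^2q+x^2Q(i\omega)=\omega\,(q+2x^2)=\omega\,(1+2x^2)(1+h)$.

Since ${\rm Im}\,Q$ is odd on the real axis, $I$ is the principal value
\[
I=\frac1\pi\,{\rm P}\!\int_{-\infty}^\infty dt\,\frac{t^2q(y)-y^2Q(t)}{(t^2-y^2)(t^2+\omega'^2)(t^2+\omega^2)} .
\]
We close the contour in the upper half-plane, for $x\ne y$. The pole at $i\omega$, the pole at $i\omega'$ and the two half residues at $\pm y$ give, in this order,
\begin{equation}
I=-\frac{\omega\,q(y)+y^2Q(i\omega)/\omega}{(x^2-y^2)\,S}+\frac{1+h(y)}{x^2-y^2}+\frac{\omega'-h(y)}{S}.
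\end{equation}
By the last relation in Eq.~(\ref{ids}), the sum of $G/(1+\omega)$ and of the first term is $-(1+2y^2)[1+h(y)]/[(x^2-y^2)S]$. Adding the second term gives $[1+h(y)]/S$, and adding the third gives $(1+\omega')/S$. This proves Eq.~(\ref{goal}) and hence Eq.~(\ref{inv}).

\subsection{The general term}

Let ${\cal E}$ be the set of polynomials with rational coefficients in $\kappa$, $\vartheta$, $x^{\pm1}$ and $\omega^{\pm1}$ which, as functions of $x$, are even and regular at $x=0$. We show by induction that all $f_n$ and $w_n$ belong to ${\cal E}$. This is true for $n=0$. The proof gives at the same time a finite procedure for calculating them.

The sources $w_n$ require no integration. We have
\[
\frac{y^{2n}}{(y^2+v)^{2n+1}}=\frac1{(2n)!}\,\frac{\partial^{2n}}{\partial v^{2n}}\,\frac{(-v)^n}{y^2+v},
\]
because $[(-v)^n-y^{2n}]/(y^2+v)$ is a polynomial of degree $n-1$ in $v$. Taking $v=\omega^2$ in Eq.~(\ref{Mn}), and using $K_0f_j=w_j-f_j/(1+\omega)$, we obtain
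\begin{equation}\label{Mdiff}
M_nf_j=\mu_n\frac{x^{2n-2}}{\omega^{2n-1}}\,f_j-\frac{(-4x^2)^n}{(2n+1)!}\left(\frac1{2x}\frac d{dx}\right)^{2n}\left[\omega^{2n}\left(w_j-\frac{f_j}{1+\omega}\right)\right].
\end{equation}
Now $1/(1+\omega)=(\omega-1)/x^2$ is in ${\cal E}$, and $x^{-1}d/dx$ preserves ${\cal E}$ since $d\vartheta/dx=\kappa/\omega$. Hence $w_n$ is in ${\cal E}$ if all the lower orders are.

The remaining integral $Gw_n$ is done by residues. Let $F(\theta')=\sum_j\vartheta'^{\,j}r_j(e^{\theta'})$ be a finite sum with rational functions $r_j$, and suppose that $F$ is even, regular and integrable on the real axis. Integrability forces each $r_j$ to vanish at $0$ and at $\infty$. With $B_j$ the Bernoulli polynomials, we set
\[
\tilde F(\theta')=-\sum_j\frac{(4i)^j}{j+1}\,B_{j+1}\!\left(\frac{\vartheta'}{4i}\right)r_j(e^{\theta'}).
\]
The shift $\theta'\to\theta'+2\pi i$ adds $4i$ to $\vartheta'$, so that $\tilde F(\theta')-\tilde F(\theta'+2\pi i)=F(\theta')$. We integrate $\tilde F$ around a strip of width $2\pi$ whose lower edge lies just below the real axis. This yields
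\begin{equation}\label{res}
\kappa\int_0^\infty F(\theta')\,d\theta'=2i\sum_{0\le{\rm Im}\,\theta'<2\pi}{\rm Res}\,\tilde F .
\end{equation}

We apply this formula to $F=G(x,y)\,w_n(y)\,\omega'$ for real $x\neq0$, after splitting the kernel into
\begin{equation}
G(x,y)=\frac{x^2h(y)-y^2h(x)}{x^2-y^2}+\frac{1-x^2h(y)-y^2h(x)}{1+x^2+y^2}.
\end{equation}
There are two kinds of poles, labeled by $l=0,1,2,3$.

The first kind is located at $\theta'=il\pi/2$, where $y^2=0$ or $-1$. The two denominators reduce there to $x^2$ and $\omega^2$. In powers of $\epsilon=\theta'-il\pi/2$ we have $\vartheta'=il+\kappa\epsilon$, and the expansions of $y$ and $\omega'$ have coefficients in $\mathbb Q(i)$.

The second kind consists of at most simple poles at $\theta'=\pm\theta+il\pi/2$. There $\vartheta'=\pm\vartheta+il$, the pair $(y,\omega')$ equals $(\pm x,\pm\omega)$ or $(\pm i\omega,\pm ix)$, and the derivative of the vanishing denominator is $\pm2x\omega$.

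In both cases the residue is a polynomial in $\kappa$, $\vartheta$, $x^{\pm1}$, $\omega^{\pm1}$ with coefficients in $\mathbb Q(i)$. The integral is real, so we may keep only the real parts of its coefficients. The resulting $f_n=(1+\omega)w_n-Gw_n$ is even because $G$ is, and it has no pole at $x=0$ because it is bounded. Thus $f_n\in{\cal E}$, which completes the induction.

The Laurent coefficients of $x^{\pm1}$, $\omega^{\pm1}$ and $\vartheta/\kappa$ at $\theta=0$ are rational. It follows that every $c_n=f_n(0)$ is a polynomial in $1/\pi$ with rational coefficients.

\subsection{The first coefficients}

Eq.~(\ref{Mdiff}) with $j=0$ gives
\begin{equation}\label{Mf0}
\begin{gathered}
M_1f_0=\frac{2(1+2\omega)}{3\,\omega^3(1+\omega)^2},\qquad
M_2f_0=\frac{x^2(1+4\omega+5\omega^2)}{5\,\omega^5(1+\omega)^4},\\
M_3f_0=\frac{x^4(3+18\omega+42\omega^2+42\omega^3+7\omega^4)}{28\,\omega^7(1+\omega)^6}.
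\end{gathered}
\end{equation}
The solution of $T_0f_1=M_1f_0$ is
\begin{equation}\label{f1}
f_1=\frac1{\omega^2}\left[\frac{\kappa^2}{3}\,\alpha+\frac{2\kappa}{3}\,\beta-\frac23-\frac1{\omega^2}\right],
\end{equation}
where
\begin{equation}
\alpha=1-\frac{2(1+2x^2)\,\theta}{x\omega}+\frac{\theta^2}{x^2\omega^2},\qquad
\beta=\frac{1+\omega}{x^2\omega^2}\left[(1+2x^2)\,\omega-\frac\theta x\right].
\end{equation}
A direct verification is given in the Appendix.

This function determines $\bar a_3$ through third order. From Eq.~(\ref{var}) we have $c_n=c_{n-1}-2\langle b,f_n\rangle$ with $c_0=1$, and $\langle b,f_n\rangle=\langle f_0,w_n\rangle$. Moreover $\langle f_0,M_1f_2\rangle=\langle f_1,T_0f_2\rangle=\langle f_1,w_2\rangle$, so that $f_2$ is not needed:
\begin{equation}
\begin{aligned}
c_1&=1-2\langle f_0,M_1f_0\rangle,\\
c_2&=c_1-2\langle f_0,M_2f_0\rangle-2\langle f_1,M_1f_0\rangle,\\
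c_3&=c_2-2\langle f_0,M_3f_0\rangle-4\langle f_1,M_2f_0\rangle-2\langle f_1,M_1f_1\rangle .
\end{aligned}
\end{equation}
These six matrix elements are single integrals of the type (\ref{res}), and they are listed in the Appendix. They give
\begin{equation}\label{coef}
\begin{aligned}
c_1&=-\frac53+\frac{32}9\,\kappa\simeq0.5968703,\\
c_2&=\frac85-\frac{4816}{2025}\,\kappa+\frac{32}{27}\,\kappa^3\simeq0.3917376,\\
c_3&=\frac{5609}{630}-\frac{1131572}{99225}\,\kappa-\frac{6656}{1215}\,\kappa^2+\frac{1264}{405}\,\kappa^3+\frac{64}{135}\,\kappa^5\simeq0.2776977 .
\end{aligned}
\end{equation}

\section{Bounds and limiting cases}\label{bounds}

\subsection{Upper and lower bounds}

The positivity of $\nu$ gives much better estimates than Eq.~(\ref{rem}). We use a theorem of Wall \cite{wall}: a function has the form $\int_0^1d\nu(t)/(1-zt)$, with $\nu$ a probability measure, if and only if it is given by a continued fraction
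\begin{equation}\label{cf}
\frac1{1-zU_1},\qquad U_n=\frac{g_n}{1-(1-g_n)\,z\,U_{n+1}},\qquad 0\le g_n\le1 .
\end{equation}
The fraction terminates if some $g_n$ equals $0$ or $1$. The constants $g_1,\dots,g_N$ are found by matching $c_1,\dots,c_N$. For $\bar a_3$ we obtain
\begin{equation}
g_1=c_1,\qquad g_2=\frac{c_2-c_1^2}{c_1(1-c_1)}\simeq0.147469,\qquad
g_3=\frac{(1-c_1)(c_1c_3-c_2^2)}{(c_2-c_1^2)(c_1-c_2)}\simeq0.680735 .
\end{equation}

For $0\le z<1$ the map $U_{n+1}\mapsto U_n$ is nondecreasing and sends $[0,1]$ into itself. Let $\bar a^-_N$ and $\bar a^+_N$ be the rational functions of $z$ obtained by setting $U_{N+1}=0$ and $U_{N+1}=1$. They form nested intervals containing $\bar a_3$.

To estimate their width, we note that both ends are fractions of the type (\ref{cf}), with $g_{N+1}=0$ or $1$, and that they agree through order $z^N$. They therefore correspond to two probability measures with the same moments up to order $N$. We integrate against the difference of these measures the expansion
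\[
\frac1{1-zt}=\frac1{\sqrt{1-z}}\Big[1+2\sum_{n\ge1}\xi^n\cos n\psi\Big],\qquad \cos\psi=2t-1,\qquad
\xi=\frac{1-\sqrt{1-z}}{1+\sqrt{1-z}} .
\]
The terms with $n\le N$ drop out, since $\cos n\psi$ is a polynomial of degree $n$ in $t$. Hence, for every mass ratio,
\begin{equation}\label{enc}
\bar a_N^-\le\bar a_3\le\bar a_N^+,\qquad \bar a_N^+-\bar a_N^-\le\frac{4\,\xi^{N+1}}{(1-\xi)\sqrt{1-z}} .
\end{equation}
The convergence factor is $\xi=7-4\sqrt3\simeq0.072$ for equal masses, and $\xi\simeq0.34$ for a $^{40}$K atom colliding with a $^{40}$K--$^6$Li dimer.

\subsection{Comparison with numerical results}

Table \ref{tab} gives the values of the closed expressions $\bar a_N^\pm$ for $N=3$. They agree with the published numerical solutions of the STM equation, namely $1.1791$ for equal masses \cite{hpp} and about $1.98$ for $^{40}$K--$^6$Li \cite{isk}. For equal masses the interval is much narrower than the errors of the approximate values $1.11$ \cite{rupak} and $1.183$ \cite{shiau}.

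The interval widens as $\rho$ increases, and more coefficients are then needed for high precision. Nevertheless, even at $\rho=13$, close to the Efimov threshold, the asymptotic formula (\ref{asym}) still lies above our upper bound.

\begin{table}[h]
\begin{tabular}{cllc}
\hline\hline
$\rho$ & \ lower bound\ \ & \ upper bound\ \ & Eq.~(\ref{asym})\\
\hline
$6/40$ & \ 1.0102694 & \ 1.0102695 & --\\
$1$ & \ 1.17904 & \ 1.17911 & --\\
$2$ & \ 1.3794 & \ 1.3807 & 2.21\\
$40/6$ & \ 1.963 & \ 2.022 & 2.41\\
$53/6$ & \ 2.12 & \ 2.25 & 2.55\\
$13$ & \ 2.34 & \ 2.61 & 2.78\\
\hline\hline
\end{tabular}
\caption{Bounds on $a_3/a$ from the three coefficients of Eq.~(\ref{coef}), rounded outward. The fractions are the ratios of mass numbers for Li--K, K--Li and Cr--Li.}
\label{tab}
\end{table}

\subsection{Very heavy and very light mass}

For a heavy $\downarrow$ atom we insert $z=\rho^2/(1+\rho)^2$ in Eq.~(\ref{stj}) and find
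\begin{equation}
\bar a_3=1+\left(\frac{64}{9\pi}-\frac53\right)(\rho^2-2\rho^3)+O(\rho^4).
\end{equation}
There is no term linear in $\rho$, and Eq.~(\ref{coef}) fixes the expansion through order $\rho^7$. Equal masses correspond to only $z=1/4$. This accounts for the remark of Ref.~\cite{acl} that their scattering length is close to its value for infinite $m\ds$.

The opposite limit, where $1-z\simeq2/\rho$, governs the high orders of the series. In this paragraph only, we take from Ref.~\cite{acl} that Eq.~(\ref{asym}) holds with an error going to zero. As a function of $z$, the scattering length then satisfies $\bar a_3(1-s\epsilon)-\bar a_3(1-\epsilon)\to-\ln s$ as $\epsilon\to0$, for each $s>0$. It is convex by Eq.~(\ref{stj}), so that $(1-z)\,d\bar a_3/dz\to1$. Since $c_n\ge0$, the Hardy--Littlewood Tauberian theorem gives $\sum_{j\le n}jc_j\sim n$. We apply this to the indices between $n$ and $sn$, use that $c_j$ decreases, and let $s\to1$ from either side. The result is $nc_n\to1$. The first three values of $nc_n$ are $0.60$, $0.78$ and $0.83$.

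\section{Conclusion}

We have solved the STM equation for the fermionic atom-dimer scattering length at arbitrary mass ratio. The solution is the series (\ref{fser}), which converges uniformly in momentum. Its terms are elementary functions, generated by Eqs.~(\ref{inv}), (\ref{Mdiff}) and (\ref{res}) in a finite number of algebraic steps. For the scattering length it gives
\begin{equation}
\frac{a_3}{a}=\int_0^1\frac{d\nu(t)}{1-zt}=1+\left(\frac{64}{9\pi}-\frac53\right)z+\left(\frac85-\frac{9632}{2025\pi}+\frac{256}{27\pi^3}\right)z^2+c_3z^3+\cdots,
\end{equation}
with $z=[m\us/(m\us+m\ds)]^2$ and $c_3$ given in Eq.~(\ref{coef}). All the coefficients are rational polynomials in $1/\pi$, and any finite number of them provides the two-sided bounds (\ref{enc}).

We have not found the measure $\nu$ in closed form, and the convergence slows down as $\rho\to\infty$. For extremely light $\downarrow$ atoms the asymptotic approach of Ref.~\cite{acl} therefore remains the more convenient one.

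\appendix

\section{The function $f_1$ and the matrix elements}

To verify Eq.~(\ref{f1}) we set $k=-it$ in Eq.~(\ref{eta}), so that $\eta=\kappa\arccos k/\sqrt{1-k^2}$, and we define $\Phi(k)$ by
\begin{equation}
3k^3(1+k)\,\Phi=3-\eta^2+(2-\kappa^2)k^2+\frac{2k(1+2k)}{1+k}+2\kappa k(2k^2-1)\,\eta+2\,\frac{\eta-\kappa k(2k^2-1)}{k-1}.
\end{equation}
There is no pole at $k=1$, where $\eta=\kappa$. Near $k=0$ we have $\eta=1-\kappa k+k^2/2+O(k^3)$, which makes the right-hand side $O(k^3)$. Thus $\Phi$ is analytic for ${\rm Re}\,k\ge0$, and it vanishes at infinity.

Inserting $k=-ix$ and $\eta=(1+i\vartheta)/\omega$, one finds that ${\rm Re}\,\Phi$ is the function $f_1$ of Eq.~(\ref{f1}). The Poisson formula then gives $K_0f_1=\Phi(\omega)/\omega$, where $\eta=\vartheta/x$ at $k=\omega$. In $T_0f_1=f_1/(1+\omega)+\Phi(\omega)/\omega$ all the terms containing $\vartheta$ or $\kappa$ cancel. What remains is $2(1+2\omega)/[3\omega^3(1+\omega)^2]=M_1f_0$, as required.

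For the matrix elements we set $P_1=3M_1f_0/(2\omega)$, $P_2=5M_2f_0/\omega$ and $P_3=28M_3f_0/\omega$, using Eq.~(\ref{Mf0}), and we write $[F]=\int_{-\infty}^\infty F\,d\theta$. Then
\[
\langle\varphi,M_1f_0\rangle=\frac\kappa3\,[P_1\omega^2\varphi],\qquad
\langle\varphi,M_2f_0\rangle=\frac\kappa{10}\,[P_2\omega^2\varphi],\qquad
\langle f_0,M_3f_0\rangle=\frac\kappa{56}\,[P_3].
\]
The required integrals follow from Eq.~(\ref{res}), or from partial fractions in $\omega$ and integrations by parts:
\begin{equation}
\begin{aligned}
{}[P_1]&=2\pi-\tfrac{16}3, & [P_2]&=16\pi-\tfrac{752}{15},\\
[P_1\omega^{-2}]&=5\pi-\tfrac{224}{15}, & [P_2\omega^{-2}]&=56\pi-\tfrac{18464}{105},\\
[P_1\alpha]&=-\tfrac74\pi^3+\tfrac{268}{45}\pi^2-\tfrac{16}3,\qquad & [P_2\alpha]&=-18\pi^3+\tfrac{1448}{21}\pi^2-\tfrac{368}3,\\
[P_1\beta]&=\tfrac{17}{16}\pi^2-\tfrac{28}{15}\pi, & [P_2\beta]&=-\tfrac{85}8\pi^2+\tfrac{277}{21}\pi+64,
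\end{aligned}
\end{equation}
and $[P_3]=256\pi-\frac{28144}{35}$. With Eq.~(\ref{f1}) and $\kappa\pi=2$ they give
\begin{equation}
\begin{gathered}
\langle f_0,M_1f_0\rangle=\frac43-\frac{16}9\kappa,\qquad
\langle f_0,M_2f_0\rangle=\frac{16}5-\frac{376}{75}\kappa,\qquad
\langle f_0,M_3f_0\rangle=\frac{64}7-\frac{3518}{245}\kappa,\\
\langle f_1,M_1f_0\rangle=-\frac{29}6+\frac{3232}{405}\kappa-\frac{16}{27}\kappa^3,\\
\langle f_1,M_2f_0\rangle=-\frac{629}{30}+\frac{10042}{315}\kappa+\frac{64}{15}\kappa^2-\frac{184}{45}\kappa^3 .
\end{gathered}
\end{equation}
The last matrix element, which enters only $c_3$, is by Eq.~(\ref{Mdiff})
\begin{equation}
\langle f_1,M_1f_1\rangle=\kappa\int_0^\infty dx\,f_1\left\{\frac{f_1}{2\omega}+\frac x6\,\frac d{dx}\,\frac1x\,\frac d{dx}\left[\frac{2(1+2\omega)}{3\,\omega(1+\omega)^2}-\frac{\omega^2f_1}{1+\omega}\right]\right\}.
\end{equation}
The integrand is a polynomial of degree four in $\theta$ with coefficients rational in $e^\theta$, so the same elementary methods apply. The result is
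\begin{equation}
\langle f_1,M_1f_1\rangle=\frac{1049}{36}-\frac{636268}{14175}\kappa-\frac{1408}{243}\kappa^2+\frac{584}{81}\kappa^3-\frac{32}{135}\kappa^5\simeq0.0503054 .
\end{equation}

\end{document}
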